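\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Theo}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lemm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\trdeg}{\operatorname{trdeg}}
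\newcommand{\Spec}{\operatorname{Spec}}

\title[Tamely ramified fields and local uniformization]{Tamely ramified fields and local uniformization over fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kartas proved an existential Ax-Kochen/Ershov principle for tamely ramified fields, conditional on log-resolution of schemes over excellent discrete valuation rings. We prove this principle in full, and in the language of valued fields, from non-embedded local uniformization of varieties over fields. No hypothesis on divisors or on schemes of mixed characteristic remains. The existential decidability of $\Q_p^{tr}$ and $\F_p(\!(t)\!)^{tr}$ follows from the still weaker hypothesis (R4) of Anscombe-Dittmann-Fehm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $F$ be a discretely valued field of residue characteristic $p>0$. How much we know about the existential theory of a henselian extension of $F$ depends on its ramification:
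\begin{itemize}
\item Finitely ramified fields of mixed characteristic are understood unconditionally, see \cite{ADJ}.
\item For $\F_p(\!(t)\!)$ with a constant for $t$, Denef-Schoutens \cite{DS} obtained existential decidability from resolution of singularities of varieties. Anscombe-Dittmann-Fehm \cite{ADF} weakened this hypothesis to the statement (R4) below. Under (R4), Dittmann \cite{Dit} treats valuation rings which are formally smooth over a trivially valued field of parameters.
\item For tame, possibly infinite, ramification, Kartas \cite[Theorem A]{Kar} showed that the RV-structure determines the existential theory. He assumes that every reduced flat scheme of finite type over an excellent DVR has a regular blow-up whose special fiber is a strict normal crossings divisor. For local variants of this hypothesis, see \cite[Remark 2.6]{ADF}. The unconditional results on deeply ramified fields in \cite{JK} and \cite{JKV} do not cover fields such as $\Q_p^{tr}$.
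\end{itemize}
The hypothesis of \cite{Kar} goes beyond that of \cite{DS} in two ways: it involves a divisor, and it involves schemes of mixed characteristic. We show that neither is needed. We work with the following statements, labelled as in \cite{ADF} and always restricted to fields of characteristic $p$:
\begin{itemize}
\item[(R2)] If $E/C$ is a finitely generated field extension, then every valuation on $E$ which is trivial on $C$ is centered at a regular point of some $C$-variety with function field $E$.
\item[(R4)] A large field $C$ is existentially closed in every extension which has a $C$-rational place.
\end{itemize}
Resolution of varieties implies (R2), which implies (R4) \cite[Proposition 2.3]{ADF}.

\begin{Main}\label{mainA}
Assume \textup{(R2)}. Let $F$ be a valued field such that $\Oo_F$ is an excellent DVR of residue characteristic $p$, and let $K$ and $L$ be henselian and tamely ramified over $F$. Then
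\[
\RV(K)\equiv_{\exists,\RV(F)}\RV(L)\quad\Longrightarrow\quad K\equiv_{\exists,F}L\ \text{ in }L_{\RV}.
\]
If $K^\times$ and $L^\times$ are $n$-divisible for every $n$ prime to $p$, it is enough to assume \textup{(R4)}.
\end{Main}

Here $F$ may have characteristic $0$ or $p$. The conclusion of \cite{Kar} is stated in the language of rings, whereas $L_{\RV}$ includes the valuation. Residue characteristic $0$ is classical and needs no hypothesis. Thus every application of \cite[Theorem A]{Kar} holds under (R2). For the maximal tamely ramified extensions we need less:

\begin{MainCor}\label{mainB}
Assume \textup{(R4)}. Then $\Q_p^{tr}$ is existentially decidable in $L_{\RV}$, and so is $\F_p(\!(t)\!)^{tr}$ with a constant for $t$.
\end{MainCor}

In \cite{Kar}, normal crossings turn a uniformizer $\pi$ of $F$ into a monomial, and tameness gives an exponent prime to $p$. We replace this by three steps. First, we write $\pi=uz$ with $u$ a new unit and adjoin roots of $z$. Tameness then becomes separability of a residue field extension. Second, deformation theory lets us work modulo $\pi$, where the valuation ring agrees with one of characteristic $p$. This step adapts the proof of the tilting equivalence \cite{Sch} to rings which are not perfectoid, using results of Gabber-Ramero \cite{GR}. Third, in characteristic $p$ we find an arc along which the leading coefficient of $z$ has the roots that we need (Proposition \ref{goodarc}). Only this last step uses more than (R4). As in \cite{JK}, we also coarsen saturated fields by the values which are infinitesimal relative to $v\pi$.

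Our results remain conditional, and we do not know whether (R4) suffices for all of Theorem \ref{mainA}. The embedding theorem from which we deduce it implies (R4), so its strength lies between (R2) and (R4); see Remark \ref{necessary}. For Corollary \ref{mainB}, resolution of varieties over $\F_p$ alone is enough (Remark \ref{primefield}). Perry and Schreieder \cite[Remark 2]{PS} report an anonymous formal proof of resolution in positive characteristic. We have not examined that proof and do not use it.

\section*{Notation}
\begin{itemize}
\item Valuations are written $v$. A valued field $K$ has valuation ring $\Oo_K$, value group $\Gamma_K$ and henselization $K^h$. The residue fields of $F,K,L$ are $\kappa,k,l$, and $\pi$ is a uniformizer of $F$. The ring $\Oo_F$ is always an excellent DVR with $\operatorname{char}\kappa=p$.
\item As in \cite{Kar}, $K/F$ is \emph{tamely ramified} if $k/\kappa$ is separable and $\Gamma_K/\Z v\pi$ has no $p$-torsion. The second condition means that $v\pi\notin p\Gamma_K$. The extension need not be algebraic.
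\item $\RV(K)=K^\times/(1+\mathfrak m_K)\cup\{\infty\}$ carries multiplication, the ternary addition relation and the relation $va\le vb$. The language $L_{\RV}$ has sorts for $K$ and $\RV(K)$, and the map $\rv$.
\item For a field $M$, we write $M[s]^h\subseteq M[\![s]\!]$ for the henselization of $M[s]$ at $(s)$.
\end{itemize}

\section{Preliminaries from geometry}

\subsection{Dominating a given model}
Hypothesis (R2) does not ask the regular model to dominate a given one. Up to henselization, this can be arranged.

\begin{Lemm}\label{dominate}
Assume \textup{(R2)}. Let $E/C$ be finitely generated of characteristic $p$, with a valuation which is trivial on $C$ and whose residue field $\overline E$ is separable over $C$. Let $A\subseteq\Oo_E$ be a finitely generated $C$-algebra. Then there are a finite extension $E'\subseteq E^h$ of $E$ and a local ring $S$ of a smooth $C$-variety such that $\Frac S=E'$, $A\subseteq S$, the ring $\Oo_{E'}$ dominates $S$, and $\overline E$ is algebraic over the residue field of $S$.
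\end{Lemm}
\begin{proof}
Adjoin to $C$ lifts of a transcendence basis of $\overline E/C$. This gives a trivially valued subfield $C'\subseteq E$. For each generator $x$ of $A$, choose a monic $g_x\in C'[X]$ with $vg_x(x)>0$. Fix an elliptic curve $\mathcal E$ over $\F_p$ and a local parameter $f$ at its origin. By Hensel's lemma there is $P_x\in\mathcal E(E^h)$ reducing to the origin with $f(P_x)=g_x(x)$. Let $E'$ be generated over $E$ by these points, and let $S$ be the regular local ring given by (R2) for $E'/C'$.

The ring $S$ is essentially of finite type over $C$, and its residue field is separable over $C$. Hence it is a local ring of a smooth $C$-variety. By Weil's theorem, a rational map from a smooth variety to an abelian variety is a morphism \cite[\S4.4]{BLR}. So $P_x$ extends to $\Spec S$, and it sends the closed point to the origin. Therefore $g_x(x)\in S$. Since $S$ is normal, $x\in S$.
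\end{proof}

\subsection{Arcs}
\begin{definition}
Let $V$ be a valuation ring containing a field $C$, with residue field $M$. Let $A\subseteq V$ be a $C$-subalgebra and $M'/M$ a field extension. An \emph{$M'$-arc} on $A$ is a $C$-homomorphism $A\to M'[\![s]\!]$ whose constant term is the residue map $A\to M$.
\end{definition}

\begin{fact}[Greenberg \cite{Gre}]\label{greenberg}
A solution in $M[\![s]\!]$ of a system of polynomial equations over $M[s]$ can be approximated to any order by a solution in $M[s]^h$.
\end{fact}

The next lemma is a variant of the arguments of \cite[\S4]{ADF} which keeps track of residues.

\begin{Lemm}\label{arc}
Assume \textup{(R4)}, or that $\operatorname{char}C=0$. Suppose that $M/C$ is separable, that $A\subseteq V$ is a finitely generated $C$-algebra and that $0\ne a\in A$. Then there is an $M$-arc on $A$ with values in $M[s]^h$ which does not vanish on $a$.
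\end{Lemm}
\begin{proof}
In characteristic $0$ the statement (R4) is a theorem \cite[Remark 2.4]{ADF}. We may assume that $V$ is henselian. Every finitely generated subextension of $M/C$ lifts to $V$ by Hensel's lemma, so $M$ lifts to an elementary extension of $V$. Elementary extensions are separable, so we can repeat this with $M$ in place of $C$. After $\omega$ steps we obtain $V'\succeq V$ containing a lift, over $C$, of its residue field $M'\succeq M$.

Extend the constants of $\Frac V'$ from $M'$ to the trivially valued field $M'(\!(s)\!)$, and henselize. The resulting field has an $M'(\!(s)\!)$-rational place. Fix a prime $\ell\ne\operatorname{char}C$. If $x$ is a generator of $A$, then $\xi=(x-\overline x)/s$ has positive value, so $1+s\xi^\ell$ is an $\ell$-th power. By (R4) for the large field $M'(\!(s)\!)$, there is a $C$-homomorphism $A[1/a]\to M'(\!(s)\!)$ under which each $1+s\xi^\ell$ is still an $\ell$-th power. Comparing orders in $s$ gives $\xi\in M'[\![s]\!]$. So we have an $M'$-arc which does not vanish on $a$.

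By Fact \ref{greenberg} we may take its values in $M'[s]^h$. The coefficients of finitely many elements of $M'[s]^h$ lie in a finitely generated $M$-algebra $B\subseteq M'$, and we may assume that some coefficient of the image of $a$ is a unit of $B$. Since $M\preceq M'$, there is an $M$-homomorphism $B\to M$. Apply it to the coefficients and use Fact \ref{greenberg} again.
\end{proof}

\section{Leading coefficients of arcs}

\subsection{Motivation}
Suppose that $z\in A$ has positive value and has roots of all orders in $V$. Lemma \ref{arc} gives an arc with $z\mapsto\psi s^e$, where $\psi$ is a unit. For any fixed $n$ we can make $\psi(0)$ an $n$-th power, by putting $z^{1/n}$ in $A$. But this changes $e$, and we will need $n$ to be the prime-to-$p$ part of $e$ itself. This would be easy on a model where $z$ is a monomial. Instead, we move the valuation along a coordinate line until its residue field gains a transcendental element. The use of Hasse derivatives below is modelled on Kaplansky's analysis of pseudo-convergent sequences \cite{Kap}.

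\subsection{Moving the valuation}
\begin{Prop}\label{goodarc}
Assume \textup{(R2)}. Let $\Lambda$ be a rank one valued field of characteristic $p$, with a trivially valued subfield $C$ over which its residue field $M$ is separable. Let $A\subseteq\Oo_\Lambda$ be a finitely generated $C$-algebra. Let $z\in A$ be nonzero, with $vz>0$, and suppose that $z$ has roots in $\Lambda$ of all orders prime to $p$.

Then there are an extension $M'/M$ with an $M$-rational place and an $M'$-arc on $A$ with $z\mapsto\psi s^e$, where $\psi$ is a unit and $\psi(0)$ is an $e'$-th power in $M'$ for $e'$ the prime-to-$p$ part of $e$.
\end{Prop}
\begin{proof}
Enlarging $\Lambda$ without changing $M$, we assume that it is complete with value group $\Rr$. Let $E=\Frac A$. We use induction on
\[
d=\trdeg(E/C)-\trdeg(\overline E/C)\ge1.
\]
If $d=1$, then $v$ is a prime divisor of $E/C$, hence discrete. Since $\overline E/C$ is separable, the completion of $E$ is $C$-isomorphic to $\overline E(\!(s)\!)$. This gives an $M$-arc. The unit $\psi=z/s^e$ is an $e'$-th power in $\Lambda$, so $\psi(0)$ is one in $M$.

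Let $d\ge2$, and take $S$ and $E'$ from Lemma \ref{dominate}. Then $\dim S=d$. Regular parameters $y_1,\dots,y_d$ of $S$, together with lifts of a separating transcendence basis of its residue field, are \'etale coordinates over $C$. Replacing $y_1$ by $y_1+X$ and fixing the other coordinates defines a $C$-homomorphism
\[
S\to S[\![X]\!],\qquad f\mapsto\sum_{i\ge0}D_i(f)X^i,
\]
with $D_0=\mathrm{id}$ and $D_iD_j=\binom{i+j}{j}D_{i+j}$. Let $\Lambda_1$ be the completion of $\Lambda(w)$ for the Gauss valuation; its residue field is $M(w)$. For $b\in\Lambda^\times$ with $vb>0$, put
\[
\Theta_b(f)=\sum_{i\ge0}D_i(f)\,b^iw^i\in\Oo_{\Lambda_1}\qquad(f\in S).
\]
The map $\Theta_b$ is injective, as we see by setting $w=0$. So it extends to $E'$. It does not change the residues of elements of $S$.

\smallskip
\noindent\textbf{Claim.} There are $b$ and a rank one extension $\Lambda_2/\Lambda_1$ such that:
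\begin{enumerate}
\item the residue field $M_2$ of $\Lambda_2$ has an $M$-rational place;
\item $\Theta_b(z)$ has roots in $\Lambda_2$ of all orders prime to $p$;
\item some element of $\Theta_b(E')$ has residue in $M(w)\setminus M$.
\end{enumerate}

By (1), $M_2/C$ is separable. By (3), the embedding $\Theta_b\colon A\to\Oo_{\Lambda_2}$ has smaller $d$. Since rational places can be composed, the Claim finishes the induction.

To prove the Claim, first note the following. Suppose that $\Theta_b(z)/z$ is a unit whose residue is a polynomial $h(w)$ with $h(0)=1$. Then (1) and (2) hold for any complete $\Lambda_2$ with residue field $M(\!(w)\!)$, by Hensel's lemma.

\emph{Case 1: $vD_i(z)\ge vz$ for all $i$.} Choose $b$ with $0<vb<vy_1$ and $\alpha\, vb=\alpha'\,vy_2$ for some positive integers $\alpha,\alpha'$. Then $h=1$. The residue of $\Theta_b(y_1^{\alpha}/y_2^{\alpha'})$ is a nonzero multiple of $w^\alpha$, which gives (3).

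In the remaining cases, the number $r=\max_{i\ge1}(vz-vD_i(z))/i$ exists and is positive. Choose $b$ with $vb=r$. Then $\Theta_b(z)/z$ has as residue a polynomial $h$ with $h(0)=1$, of degree $n\ge1$. Let $c$ be its leading coefficient. Write $n=qm$, where $q$ is a power of $p$ and $p\nmid m$. By the rule for $D_iD_j$, the element $b^j\Theta_b(D_jz)/z$ is integral, and its residue is the $j$-th Hasse derivative of $h$. For $j=n$ this is $c$. For $j=n-q$ it is a polynomial $f$ of degree exactly $q$, because $\binom nq\equiv m\pmod p$. Put
\[
\xi=\frac{z\,(D_nz)^{m-1}}{(D_{n-q}z)^m}\in E'.
\]
Since $n(m-1)=(n-q)m$, the element $\Theta_b(\xi)$ is a unit with residue $c^{m-1}h/f^m$.

\emph{Case 2: $h/f^m$ is not constant.} Then $\xi$ gives (3).

\emph{Case 3: $h/f^m$ is constant.} Then $h=(f/f(0))^m$, so $c=\overline a^{\,m}$ for a unit $a$ of $\Lambda$. Put $b'=b\beta$, where $v\beta<0$ is close to $0$ and is chosen so that $vz+n\,v\beta\in\Q\,vy_2$. The term of degree $n$ in $\Theta_{b'}(z)$ has strictly smaller value than all the others. Hence
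\[
\Theta_{b'}(z)\in z\,x^m(1+\mathfrak m_{\Lambda_1}),\qquad\text{where }x=a\beta^qw^q.
\]
For suitable positive integers $\alpha,\alpha'$, the residue of $\Theta_{b'}(z^\alpha/y_2^{\alpha'})$ is a nonzero multiple of $w^{n\alpha}$. This gives (3) for $b'$. To obtain $\Lambda_2$, adjoin to $\Lambda_1$ compatible roots of $x$ of all orders $\nu$ prime to $p$, and complete. Then (2) holds. For each $\nu$, the element $x$ is a $\nu$-th power times a unit with residue in $M^\times w^q$. Since $q$ is prime to $\nu$, the residue field of $\Lambda_1(x^{1/\nu})$ has degree $\nu$ over $M(w)$ and is totally ramified at $w=0$. This gives (1).
\end{proof}

\section{Valued fields}

\subsection{Saturated fields}\label{saturated}
Let $L/F$ be henselian and $\aleph_1$-saturated. Let $\Delta\subseteq\Gamma_L$ be the largest convex subgroup not containing $v\pi$, and let $\Oo\supseteq\Oo_L$ be the corresponding valuation ring. Its maximal ideal is the radical of $\pi\Oo$. Its residue field $\lambda$ is a henselian valued field with value group $\Delta$ and residue field $l$, and contains $\kappa$ as a trivially valued subfield. Put
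\[
N(L)=\Oo\Big/\bigcap_n\pi^n\Oo .
\]

\begin{fact}[{\cite[Theorem 1.13]{AK}}]\label{maximal}
$N(L)$ is a maximal valuation ring, and its value group is isomorphic to $\Z$ or to $\Rr$.
\end{fact}

We call an extension of $F$ \emph{dense at $\pi$} if for every $n\ge1$ it has a value $\delta$ with $n\delta<v\pi<2n\delta$. This is an elementary condition. For saturated $L$, it says that $N(L)$ has value group $\Rr$.

\subsection{Tamely ramified extensions}
\begin{Lemm}\label{separable}
If $K/F$ is tamely ramified, then it is separable.
\end{Lemm}
\begin{proof}
Suppose that $\operatorname{char}F=p$, and let $F'\subseteq F^{1/p}$ be finite over $F$. Since $\Oo_F$ is excellent, $F'/F$ is defectless \cite[\S3.3]{Kar}. So it has a basis $(a_ib_j)$, where the $a_i$ lift a basis of the residue field extension and the $vb_j$ represent the cosets of $\Z v\pi$ in $\Gamma_{F'}\subseteq\frac1p\Z v\pi$. By tameness, the residues of the $a_i$ remain independent over $k$, and the $vb_j$ remain distinct modulo $\Gamma_K$. Hence this basis is linearly independent over $K$.
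\end{proof}

Let $I$ be either the set of all positive integers or the set of divisors of one positive integer. Let $K/F$ be tamely ramified, give $K(u)$ the Gauss valuation, and put
\[
z=\pi/u,\qquad K'=K(u)(z^{1/n}:n\in I),\qquad C=\kappa(u),
\]
for a compatible choice of roots.

\begin{Lemm}\label{roots}
The value group of $K'$ is $\Gamma_K+\sum_{n\in I}\Z\,v\pi/n$. Its residue field is a directed union of rational function fields $k(\tau)$ with
\[
u=\overline\varepsilon\,\tau^g,
\]
where $g\in I$ is prime to $p$ and $\pi=\varepsilon y^g$ for some $\varepsilon\in\Oo_K^\times$ and $y\in K$. In particular, the residue field is separable over $C$.
\end{Lemm}
\begin{proof}
Given $n\in I$, let $g$ be the largest divisor of $n$ with $v\pi\in g\Gamma_K$. It is prime to $p$. Write $\pi=\varepsilon y^g$, and let $\tau$ be the residue of $y/z^{1/g}$. Then $u=\overline\varepsilon\tau^g$, so $k(\tau)/k(u)$ is separable of degree $g$. Also $v\pi/n$ has order $n/g$ modulo $\Gamma_K$. By the fundamental inequality, this accounts for the whole residue field and value group of $K(u,z^{1/n})$.
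\end{proof}

\subsection{Working modulo $\pi$}\label{modpi}
Put $R=\bigcup_{n\in I}\Oo_F[u]_{(\pi)}[z^{1/n}]$. This is a rank one valuation ring with residue field $C$, and
\[
\overline R:=R/\pi=\bigcup_{n\in I}C[z^{1/n}]/(z).
\]
Let $V$ be a maximal rank one valuation ring dominating $R$, whose residue field $M$ is separable over $C$. If $I$ is finite, assume that $V$ has the same value group as $R$. Put $\overline V=V/\pi$. We write $\LL$ for the cotangent complex.

\begin{fact}[{\cite[Theorem 6.3.32 and Lemma 6.5.13]{GR}}]\label{GRfact}\leavevmode
\begin{enumerate}
\item[(a)] Let $V\subseteq W$ be the valuation rings of an algebraic extension of valued fields. Then $H_i(\LL_{W/V})=0$ for $i\ge2$, and $H_1(\LL_{W/V})$ is torsion-free.
\item[(b)] A flat map of $\F_p$-algebras whose relative Frobenius is an isomorphism has zero cotangent complex.
\end{enumerate}
\end{fact}

\begin{Lemm}\label{flat}
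$\LL_{\overline V/\overline R}$ is a flat $\overline V$-module placed in degree $0$.
\end{Lemm}
\begin{proof}
If $I$ is finite, then $\overline V\cong M\otimes_C\overline R$ by Cohen's theorem, and the statement follows from the separability of $M/C$. So let $I$ be infinite. Put $P=\bigcup_n\F_p[z^{1/n}]/(z)$, so that $\overline R=C\otimes_{\F_p}P$.

Let $W$ be the valuation ring of an algebraic closure of $\Frac V$, and put $\overline W=W/\pi$. It is flat over $P$. Its relative Frobenius is the $p$-th power map $W/z^{1/p}\to W/z$, which is bijective. So $\LL_{\overline W/P}=0$. Transitivity for $P\to\overline V\to\overline W$ and flat base change give
\[
(\LL_{\overline V/P}\otimes_{\overline V}\overline W)[1]\simeq\LL_{W/V}\otimes^{\mathbf L}_W\overline W.
\]
Over a valuation ring, torsion-free modules are flat and $\operatorname{Tor}_i$ vanishes for $i\geq 2$. So Fact \ref{GRfact}(a) gives $H_i(\LL_{W/V}\otimes^{\mathbf L}_WQ)=0$ for $i\ge2$ and every $W$-module $Q$. Since $\overline W$ is faithfully flat over $\overline V$, we get $H_i(\LL_{\overline V/P}\otimes^{\mathbf L}_{\overline V}Q)=0$ for $i\ge1$ and every $\overline V$-module $Q$. That is, $\LL_{\overline V/P}$ is the flat module $\Omega_{\overline V/P}$.

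It follows that $\LL_{\overline V/\overline R}$ is the cone of
\[
\iota\colon\Omega_{C/\F_p}\otimes_C\overline V\longrightarrow\Omega_{\overline V/P}.
\]
The map $\iota\otimes M$ is injective, because $\Omega_{C/\F_p}\otimes_CM\to\Omega_{M/\F_p}$ is. Over a local ring, a map from a free module to a flat module which is injective modulo the maximal ideal is injective with flat cokernel. Indeed, Lazard's theorem reduces this to finite free modules, where such a map splits. Applying this to $\iota$ finishes the proof.
\end{proof}

If $N$ is a maximal valuation ring, then $N/\pi$ is linearly compact, hence pure-injective \cite{War}. So $\Ext^i_{N/\pi}(Q,N/\pi)=0$ for flat $Q$ and $i\ge1$. By Lemma \ref{flat}, for any homomorphism $\overline V\to N/\pi$ we therefore have
\begin{equation}\label{ext}
\Ext^i_{\overline V}(\LL_{\overline V/\overline R},N/\pi)=0\qquad(i\ge1).
\end{equation}
We use this with the obstruction theory of \cite[III.2]{Ill}, for $i=1$ and for $i=2$.

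\begin{Lemm}\label{lift}
Let $N$ be a maximal rank one valuation ring dominating $R$. Then every $R$-homomorphism $\overline V\to N/\pi$ lifts to an $R$-embedding $V\to N$.
\end{Lemm}
\begin{proof}
The obstruction to lifting $V\to N/\pi^m$ to $N/\pi^{m+1}$ lies in $\Ext^1_V(\LL_{V/R},N/\pi)$. As $V$ is flat over $R$, this is the group in \eqref{ext}, so it vanishes. Since $N$ is complete, we obtain $V\to N$. The kernel is a prime ideal not containing $\pi$, so it is zero.
\end{proof}

\begin{Lemm}\label{tilt}
There is a rank one valuation ring $V^\flat$ containing $C[t^{1/n}:n\in I]$, with a $C$-isomorphism $V^\flat/t\cong\overline V$ sending $t^{1/n}$ to $z^{1/n}$. If $I$ is the set of divisors of $n$, we can take $V^\flat=M[\![t^{1/n}]\!]$.
\end{Lemm}
\begin{proof}
The last statement follows from $\overline V\cong M\otimes_C\overline R$. Let $I$ be infinite. Put $R^\flat=C[t^{1/n}:n\ge1]$, so that $R^\flat/t=\overline R$, and put $V_1=\overline V$. The obstruction to lifting a flat deformation $V_m$ of $V_1$ from $R^\flat/t^m$ to $R^\flat/t^{m+1}$ lies in $\Ext^2_{\overline V}(\LL_{\overline V/\overline R},\overline V)$, which vanishes by \eqref{ext}. The ring $V^\flat=\varprojlim V_m$ is $t$-adically complete and $t$-torsion-free, and $V^\flat/t=\overline V$.

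Let $x\in V^\flat\setminus tV^\flat$. Its image in $\overline V$ divides $z^{1-1/n}$ for large $n$. So $x$ divides an element $t^{1-1/n}(1+t^{1/n}a)$, and hence it divides $t$. Of two such elements, one divides the other modulo $t$, and therefore also in $V^\flat$. Every nonzero element of $V^\flat$ is a power of $t$ times such an element. So $V^\flat$ is a valuation ring. It has rank one because it is $t$-adically separated and its non-units are nilpotent modulo $t$.
\end{proof}

\section{Theorem \ref{mainA}}

\subsection{Reformulation as an embedding theorem}
For a subgroup $H\subseteq\Gamma_K$ containing $v\pi$, let $\RV_H(K)$ be the substructure of $\RV(K)$ consisting of $\infty$ and the elements with value in $H$. It contains $k^\times$ and $\RV(F)$.

\begin{Theo}\label{embedding}
Assume \textup{(R2)}. Let $K/F$ be tamely ramified and let $L/F$ be henselian. Let $H$ be the convex hull of $\Z v\pi$ in $\Gamma_K$; if $L$ is dense at $\pi$, we may instead take $H=\Gamma_K\cap\Q v\pi$. Suppose that $\rho\colon\RV_H(K)\to\RV(L)$ is an embedding over $\RV(F)$.

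Then there is an embedding of valued fields over $F$, from $K$ into an elementary extension of $L$, which induces $\rho$ on $k$. If $L^\times$ is $n$-divisible for every $n$ prime to $p$, it is enough to assume \textup{(R4)}.
\end{Theo}

This implies Theorem \ref{mainA}. Indeed, its hypothesis gives an embedding $\RV(K)\to\RV(L^*)$ over $\RV(F)$ for some $L^*\succeq L$, and likewise with $K$ and $L$ exchanged. An embedding of valued fields is an $L_{\RV}$-embedding.

We now prove Theorem \ref{embedding}. We call the situation of its last sentence the \emph{divisible case}. We may assume that $L$ is $\aleph_1$-saturated, and we use the notation $\Delta,\Oo,\lambda,N(L)$ of \S\ref{saturated}. A map defined on elements of $K$ \emph{respects} $x\in\Oo_K$ if it sends $x$ to an element which is integral, with residue $\rho(\overline x)$, for the valuation coming from $v$. By compactness, it is enough to find, for each finite $X\subseteq\Oo_K\setminus\{0\}$, an $F$-homomorphism from $F[X,X^{-1}]$ to an elementary extension of $L$ which respects $X$.

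\subsection{Reductions}
\subsubsection{Large values}
Let $K_1$ be the residue field of the finest coarsening of $v$ on $K$ which is trivial on $F$. Its value group is the convex hull of $\Z v\pi$. It is tamely ramified over $F$, and $\RV_H(K_1)=\RV_H(K)$. Suppose that the theorem holds for $K_1$, and embed $K_1$ in $L^*\succeq L$. By Lemmas \ref{separable} and \ref{arc}, there is an arc $F[X]\to K_1[s]^h$ vanishing on no element of $X$. Enlarging $L^*$, send $s$ to a nonzero element whose value exceeds $\Gamma_{K_1}$. As $L^*$ is henselian, this embeds $K_1[s]^h$ in $L^*$, and the resulting map on $F[X,X^{-1}]$ respects $X$.

So we may replace $K$ by $K_1$, and then by a finitely generated subextension. \emph{From now on, $K/F$ is finitely generated and $\Z v\pi$ is cofinal in $\Gamma_K$.}

\subsubsection{The target}\label{target}
It is enough to find an $\aleph_1$-saturated $L^*\succeq L$ and an $\Oo_F$-embedding $\Oo_K\to N(L^*)$ which respects all elements of $\Oo_K$. Indeed, $\Frac N(L^*)$ is the residue field of a henselian coarsening of $v$ on $L^*$ which is trivial on $F$. Since $K/F$ is finitely generated and separable, $K\to\Frac N(L^*)$ lifts to $L^*$ by Hensel's lemma. The lift still respects $\Oo_K$.

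\subsubsection{The case $\Delta=0$}
By saturation, $N(L)$ is then a complete DVR with residue field $l$. So $H=\Gamma_K$ and $K$ is discretely valued, with ramification index $g$ prime to $p$. By Cohen theory \cite[\S\S28--29]{Mat}, the completion $\widehat\Oo_K$ contains a complete DVR $V_0\supseteq\Oo_F$ with uniformizer $\pi$ and residue field $k$, and $\rho\colon k\to l$ lifts to an $\Oo_F$-embedding $V_0\to N(L)$. By Hensel's lemma, $\widehat\Oo_K=V_0[y]$ with $y^g=\varepsilon\pi$ and $\varepsilon\in V_0^\times$. The image of $\varepsilon\pi$ has leading term $\rho(\rv y)^g$, so it is a $g$-th power in $N(L)$. Hence the embedding extends to $\widehat\Oo_K$, as required.

\subsection{The residue fields}\label{setup}
Assume from now on that $\Delta\ne0$. Let $I$ be the set of positive integers which divide $v\pi$ in the value group of $N(L)$. By Fact \ref{maximal}, it is of the form considered in Lemma \ref{roots}. Form $K'$, $C$ and $R$. Let $V$ be a maximal immediate extension of the rank one coarsening of $\Oo_{K'}$.

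The residue field $M$ of $V$ is a valued field. It contains $C$ as a trivially valued subfield, and its residue field is that of $K'$. The latter is separable over $C$, so $M/C$ is separable. If $I$ is finite, then $\rho$ is defined on all of $\RV(K)$, so Lemma \ref{roots} shows that $V$ and $R$ have the same value group. Thus \S\ref{modpi} applies. For $x\in\Oo_K$, write $\widehat x\in\Oo_M$ for its image in $M$.

The next lemma is where we use $\rho$, and the fact that $g$ is prime to $p$.

\begin{Lemm}\label{residue}
Let $M'/M$ be an extension with an $M$-rational place. Let $\nu\in I$, and write $\nu=\nu'p^b$ with $p\nmid\nu'$. Let $\chi\in M'^\times$ be a $p$-th power. Unless we are in the divisible case, assume that $\chi$ is also a $\nu'$-th power. Let $X\subseteq\Oo_K$ be finite, and let $B\subseteq M'$ be a finitely generated $\kappa$-algebra containing $u\chi$ and all $\widehat x$ for $x\in X$.

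Then there are a $\kappa$-homomorphism $j\colon B\to\lambda$ and $\sigma\in\Oo$ such that:
\begin{enumerate}
\item $j(\widehat x)$ lies in $\Oo_\lambda$ and has residue $\rho(\overline x)$, for all $x\in X$;
\item $\pi/\sigma^\nu$ is a unit of $\Oo$ whose image in $\lambda$ is $j(u\chi)$.
\end{enumerate}
\end{Lemm}
\begin{proof}
Enlarge $B$ so that it contains $u$, $\chi^{-1}$ and the given roots of $\chi$. Compose the place of $M'$ with the valuation of $M$. The residue field of this valuation on $M'$ is described in Lemma \ref{roots}. Apply Lemma \ref{arc} to the $C$-algebra generated by the $\widehat x$ and, for each nonzero generator of $B$, by that generator or its inverse, whichever is integral. We obtain a homomorphism
\[
B\to\Frac\bigl(k_0(\tau)[s]^h\bigr),\qquad u\mapsto\overline\varepsilon\tau^g,\qquad\widehat x\mapsto\overline x+O(s).
\]
Here $\tau$ and $\pi=\varepsilon y^g$ are as in Lemma \ref{roots}, and $k_0\subseteq k$ is finitely generated over $\kappa$ and contains $\overline\varepsilon$.

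Let $D=k_0(\tau)^h$, with the $\tau$-adic valuation. We can embed $k_0(\tau)[s]^h$ in an elementary extension of $D$, by sending $s$ to an element of infinite value. So there is a $\kappa$-homomorphism $j_1\colon B\to D$ such that $j_1(u)=\overline\varepsilon\tau^g$ and each $j_1(\widehat x)$ is integral with residue $\overline x$.

Put $\omega=j_1(u\chi)$. Since $\chi$ is a $p$-th power, the order $g'$ of $\omega$ is congruent to $g$ modulo $p$. So it is prime to $p$. By Hensel's lemma,
\[
\omega=\varepsilon'\tau'^{\,g'}\qquad\text{with }\varepsilon'\in k_0^\times,\quad\tau'\in\tau(1+\mathfrak m_D).
\]
We have $D=k_0(\tau')^h$, since the right side is defectless and $D$ is an immediate algebraic extension of it. As $k_0/\kappa$ is separable, we can lift $\rho|_{k_0}$ to a $\kappa$-embedding $k_0\to\Oo_\lambda$, which we treat as an inclusion. Any $\tau_0\in\lambda^\times$ of positive value now defines an embedding of valued fields $D\to\lambda$ over $k_0$ with $\tau'\mapsto\tau_0$. Its composite $j$ with $j_1$ satisfies (1). It remains to choose $\tau_0$.

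Let $\widetilde\varepsilon\in\Oo_L^\times$ lift $\overline\varepsilon\in\Oo_\lambda^\times$. Apply $\rho$ to $\rv\pi=\rv(\varepsilon)\rv(y)^g$. By Hensel's lemma, $\pi=\widetilde\varepsilon\,\widetilde y^{\,g}$ for some $\widetilde y\in L$. The least common multiple of $g$ and $\nu$ lies in $I$, so $\widetilde y^{\,g}=\eta^g\sigma_0^\nu$ for some $\eta\in\Oo^\times$ and $\sigma_0\in\Oo$. Let $\tau_1\in\lambda^\times$ be the image of $\eta$. Then $\pi/\sigma_0^\nu$ has image
\[
\varpi=\overline\varepsilon\,\tau_1^g\in\lambda^\times.
\]
Since $g'$ is prime to $p$, the Chinese remainder theorem gives $\tau_0\in\lambda^\times$ with
\[
\tau_0\in\tau_1(\lambda^\times)^{\nu'}\qquad\text{and}\qquad\varepsilon'\tau_0^{g'}\in\varpi(\lambda^\times)^{p^b}.
\]
Since $\Delta\ne0$, we can multiply $\tau_0$ by a $\nu$-th power to make its value positive. Then $j(u\chi)/\varpi$ is a $p^b$-th power. It is also a $\nu'$-th power. This is automatic in the divisible case, and otherwise it follows from $\omega\in\overline\varepsilon\tau'^{\,g}(D^\times)^{\nu'}$. Hence it is a $\nu$-th power, and multiplying $\sigma_0$ by a unit of $\Oo$ gives (2).
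\end{proof}

\subsection{End of the proof}
Take $V^\flat$ from Lemma \ref{tilt}. For $x\in\Oo_K$, choose $x^\flat\in V^\flat$ with the same image as $x$ in $\overline V$. The residue of $x^\flat$ is $\widehat x$.

\subsubsection{Finitely many elements}
Let $X\subseteq\Oo_K$ be finite. If $I$ is finite, let $n=\max I$; otherwise let $n$ be any multiple of $p$. Let $A\subseteq V^\flat$ be a finitely generated $\kappa$-algebra containing $u$, $t^{1/n}$ and the $x^\flat$ for $x\in X$.

\smallskip
\noindent\textbf{Claim.} There are a $\kappa$-homomorphism $\varphi_A\colon A\to\Oo/\pi$ and $\zeta\in\Oo$ such that $\pi/\zeta^n\in\Oo^\times$,
\[
\varphi_A(t^{1/n})\equiv\zeta\qquad\text{and}\qquad\varphi_A(u)\equiv\pi/\zeta^n\pmod\pi,
\]
and, for $x\in X$, the image of $\varphi_A(x^\flat)$ in $\lambda$ is integral with residue $\rho(\overline x)$.

\begin{proof}
We choose an $M'$-arc on $C[A]$, with $t^{1/n}\mapsto\psi s^e$ and $\psi$ a unit, as follows. If $I$ is finite, use $V^\flat=M[\![s]\!]$, so that $M'=M$ and $\psi=e=1$. In the divisible case use Lemma \ref{arc}, with $M'=M$. Otherwise use Proposition \ref{goodarc} for the element $t^{1/n}$. In every case, $\nu=ne$ and $\chi=\psi(0)^n$ satisfy the hypotheses of Lemma \ref{residue}.

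Reduce the arc modulo $s^\nu$. Both its image and $\psi$ lie in $M_0[s]/(s^\nu)$, for some finitely generated extension $M_0\subseteq M'$ of $C$. The extension $M_0/C$ is separable, and $\chi$ is a $p$-th power in $M_0$. So $d(u\chi)=\chi\,du$ is nonzero in $\Omega_{M_0/\kappa}$. Hence $u\chi$ belongs to a separating transcendence basis of $M_0/\kappa$. By Cohen's theorem, $M_0[s]/(s^\nu)$ has a coefficient field containing $\kappa(u\psi^n)$. Expanding with respect to this coefficient field, we get a $\kappa$-homomorphism $\theta\colon A\to M_0[s]/(s^\nu)$ and a unit $\psi_1$ with
\[
\theta(t^{1/n})=\psi_1s^e,\qquad\theta(u)\,\psi_1^n=u\chi\in M_0.
\]
The constant term of $\theta$ is still the residue map. By generic smoothness, there is a smooth $\kappa[u\chi]$-algebra $B\subseteq M_0$ such that $B[s]/(s^\nu)$ contains $\theta(A)$ and $\psi_1^{\pm1}$.

Take $j$ and $\sigma$ from Lemma \ref{residue}. Make $\Oo/\pi$ a $\kappa[u\chi]$-algebra by $u\chi\mapsto\pi/\sigma^\nu$. The kernel of $\Oo/\pi\to\lambda$ is a nil ideal, so $j$ lifts to a $\kappa[u\chi]$-homomorphism $B\to\Oo/\pi$. Extend it to $B[s]/(s^\nu)$ by $s\mapsto\sigma$, and let $\varphi_A$ be its composite with $\theta$. Let $\widetilde\psi\in\Oo^\times$ lift the image of $\psi_1$, and put $\zeta=\widetilde\psi\sigma^e$. Then $\varphi_A(t^{1/n})\equiv\zeta$, and $\varphi_A(u)\equiv\widetilde\psi^{-n}\pi/\sigma^\nu=\pi/\zeta^n$. The image of $\varphi_A(x^\flat)$ in $\lambda$ is $j(\widehat x)$.
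\end{proof}

\subsubsection{Passing to the limit}
The triples $(X,n,A)$ form a directed set under inclusion and divisibility. Take an ultrafilter containing its final segments, and let $L^*$ and $\Oo^*$ be the ultrapowers of $L$ and $\Oo$. The maps $\varphi_A$ define a $\kappa$-homomorphism $V^\flat\to\Oo^*/\pi$ which kills $t$. So they define
\[
\varphi\colon\overline V\to\Oo^*/\pi.
\]
For $m\in I$, the elements $\zeta^{n/m}$ define $\zeta_m\in\Oo^*$, and these are compatible roots of $\zeta_1$. The unit $\pi/\zeta_1$ reduces to $\varphi(u)$. Since $\varphi$ is defined on the field $C=\kappa(u)$, the assignments $u\mapsto\pi/\zeta_1$ and $z^{1/m}\mapsto\zeta_m$ define an $\Oo_F$-homomorphism $R\to\Oo^*$. By the Claim, $\varphi$ is an $R$-homomorphism.

Enlarge $L^*$ to be $\aleph_1$-saturated if necessary, and compose with the natural map $\Oo^*\to N(L^*)$. By Fact \ref{maximal} and Lemma \ref{lift}, $\varphi$ lifts to an $R$-embedding $V\to N(L^*)$. Whether this embedding respects $x\in\Oo_K$ depends only on the image of $x$ modulo $\pi$. So it respects $\Oo_K$, by the Claim. By \S\ref{target}, this proves Theorem \ref{embedding}. \qed

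\subsection{Some remarks on the hypotheses}
\begin{rem}\label{necessary}
The conclusion of Theorem \ref{embedding} implies (R4); compare \cite[Remark 4.17]{ADF}. Let $C$ be large and let $E/C$ have a $C$-rational place. Put $F=C(t)$ and $L=C(\!(t)\!)$. Give $K=E(t)$ the Gauss extension of the place, composed with the $t$-adic valuation of $C(t)$. Then $K/F$ is tamely ramified and $\RV_H(K)=\RV(F)$. So $E$ embeds over $C$ in an elementary extension of $C(\!(t)\!)$, in which $C$ is existentially closed.
\end{rem}

\begin{rem}\label{primefield}
If $F$ is $\Q$, $\Q_p$ or $\F_p(t)$, then resolution of varieties over $\F_p$ suffices for Theorem \ref{embedding}. Indeed, in characteristic $p$ we then use Lemmas \ref{dominate} and \ref{arc} only for fields $C$ which are finitely generated over $\F_p$. For these, such a resolution gives the ring $S$ of Lemma \ref{dominate}. The completion of $S$ is a power series ring over a coefficient field containing $C$. A suitable substitution of series in $s$, followed by Fact \ref{greenberg}, then gives Lemma \ref{arc}.
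\end{rem}

\section{Applications}

\subsection{Decidability}
Let $(F,\pi)$ be $(\Q,p)$ or $(\F_p(t),t)$. For $K/F$, put $I(K)=\{n\ge1:v\pi\in n\Gamma_K\}$.

\begin{cor}\label{decidable}
Assume \textup{(R2)}. Let $K/F$ be henselian, tamely ramified and dense at $\pi$. Suppose that $\pi$ has an $n$-th root in $K$ for every $n\in I(K)$. Then the existential theory of $K$ in $L_{\RV}$, with a constant for $\pi$, is decidable relative to $I(K)$ and the existential theory of $k$. If $K^\times$ is $n$-divisible for every $n$ prime to $p$, it is enough to assume \textup{(R4)}.
\end{cor}
\begin{proof}
Let $T$ be the theory of the henselian extensions $L/F$ which are dense at $\pi$, satisfy $I(L)=I(K)$, contain an $n$-th root of $\pi$ for each $n\in I(K)$, and have $l\equiv_\exists k$. For the last statement, add the divisibility axioms. Then $T$ is computable from the given data. Its models are tamely ramified over $F$, since $p\notin I(K)$ and $\kappa$ is perfect.

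In a model $L$ of $T$, the roots of $\pi$ can be chosen compatibly, because there are finitely many of each order. They identify $\RV_H(L)$ with $(l^\times\times H)\cup\{\infty\}$ over $\RV(F)$, where
\[
H=\Gamma_L\cap\Q v\pi=\sum_{n\in I(K)}\Z\,v\pi/n.
\]
By Theorem \ref{embedding}, each model of $T$ therefore embeds over $F$ in an elementary extension of any other. So $T$ decides every existential sentence, and we can search for the proof.
\end{proof}

For example, under (R2) this applies to $\Q_p(p^{1/\ell^\infty})$ and $\F_p(\!(t)\!)(t^{1/\ell^\infty})$ for every prime $\ell\ne p$.

\begin{proof}[Proof of Corollary \ref{mainB}]
Both fields are henselian, with residue field $\overline\F_p$ and value group $\Z_{(p)}v\pi$. So their multiplicative groups are $n$-divisible for $n$ prime to $p$, and $I(K)$ is the set of such $n$. Since $\overline\F_p$ is decidable, the last statement of Corollary \ref{decidable} applies.
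\end{proof}

\subsection{Existential closedness}
\begin{cor}
Assume \textup{(R4)}. Then $\Q_p^{tr}$ and $\F_p(\!(t)\!)^{tr}$ are existentially closed, as valued fields, in each of their tamely ramified extensions.
\end{cor}
\begin{proof}
Let $L$ be one of these fields and let $K/L$ be tamely ramified. Finitely many parameters from $L$ lie in a finite extension $F\subseteq L$ of $\Q_p$ or $\F_p(\!(t)\!)$, and $K/F$ is tamely ramified. The field $L$ is dense at $\pi$, and $H=\Gamma_K\cap\Q v\pi$ equals $\Gamma_L$. Since $l$ is algebraically closed, $k$ embeds over $l$ in the residue field of some $L^*\succeq L$. This extends to an embedding $\RV_H(K)\to\RV(L^*)$ over $\RV(L)$. Now apply the divisible case of Theorem \ref{embedding}.
\end{proof}

\end{document}
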